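# Stable Vortex-Bright Solitons of Every Charge in a Parabolic Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that vortex-bright solitons of every topological charge $S$ are energetically stable in a non-rotating 2d parabolic trap once the atom number $N$ is large. The mixture is assumed immiscible, with weaker self-repulsion in the bright component. We also determine how large $S$ can be. Energetic stability ends at $S\asymp N^{1/3}$, while nonlinear stability continues up to an explicit multiple of $N^{3/8}$. At a second explicit multiple of $N^{3/8}$, the Kelvin–Helmholtz threshold, growth rates change from at most exponentially small to large. The two constants coincide when the vortex component holds one quarter of the atoms.

***Introduction.*** Quantized vortices have been a central subject in Bose-Einstein condensates (BECs) since their creation in a $^{87}$Rb mixture [1]. In one component and a non-rotating parabolic trap they are fragile. The unit vortex has a negative-energy mode, and higher charges also have windows of dynamical instability [2].

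A second component can fill the core. Law, Kevrekidis and Tuckerman [3] computed the resulting vortex-bright solitons and found them robust. In the trap, however, their solutions kept a negative-energy mode even for $S=1$, and instability windows were suppressed rather than excluded. Other numerical studies have found unstable filled vortices [4], narrow regions of energetic stability for $S=1$ [5], reversed precession [6], and stabilization of $S=2$ in a box trap [7].

The boundary of a large core is a shear layer. Volovik [8] distinguished the thermodynamic and dynamical Kelvin–Helmholtz thresholds of a superfluid interface. In the works closest to ours, Takeuchi *et al.* [9] and Suzuki *et al.* [10] obtained these thresholds for two BECs from a hydrodynamic model and simulated the instability in a trap. A critical charge was observed in [10]. Rigorous results cover 1d domain walls without shear [11,12] and vortex-free ground states at large $N$ [13,14]. We know of no stability proof for trapped vortex-bright solitons at large $N$, even for $S=1$.

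Here we give such a proof from the Gross-Pitaevskii equations, for a range of couplings that includes those of [3]. At large $N$ and fixed population ratio, all negative-energy modes and all instability windows disappear for every fixed charge. Letting the charge grow with $N$, we then locate the loss of stability. We describe the setup, establish four lemmas, and then state and prove the theorem.

***Physical Setup.*** Take the 2d model of [3] without lattice, with trap $\omega_r^2r^2/4$ and chemical potentials $\mu_1,\mu_2$. Measure length in units of $2\sqrt{\mu_1}/\omega_r$ and density in units of $\mu_1$. With $\varepsilon=\omega_r/(2\mu_1)$ and $\mu=\mu_2/\mu_1$, the dynamics in rescaled time is $i\dot\Psi=\delta H/\delta\bar\Psi$, where

$$H=\int |\nabla\Psi|^2+\varepsilon^{-2}\Big[(r^2-1)|\Psi_1|^2+(r^2-\mu)|\Psi_2|^2+\tfrac12\sum_{j,k}U_{jk}|\Psi_j|^2|\Psi_k|^2\Big]d\mathbf r. \tag{1}$$

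We fix parameters with

$$U_{11}>U_{22}>0,\qquad U_{12}=U_{21}>\sqrt{U_{11}U_{22}},\qquad \gamma:=\sqrt{U_{22}/U_{11}}<\mu<1. \tag{2}$$

The $^{87}$Rb values $(U_{11},U_{12},U_{22})=(1.03,1,0.97)$ of [3] qualify. The flow is globally well posed in $\Sigma=\{\Psi\in H^1:r\Psi\in L^2\}$, as for the scalar equation [15]. It conserves $H$, both masses, and $L=\int\bar\Psi\cdot(-i\partial_\theta)\Psi$.

A *vortex-bright soliton* is any minimizer of $H$ among fields $\Psi_S=(f(r)e^{iS\theta},g(r))$ with $f,g\ge0$. One exists by the direct method, since the trap is confining. Put

$$a_1=1-r^2-\varepsilon^2S^2/r^2,\qquad a_2=\mu-r^2,$$
$$p_1=U_{11}f^2+U_{12}g^2-a_1,\qquad p_2=U_{12}f^2+U_{22}g^2-a_2 .$$

With $\Delta_r$ the radial Laplacian,

$$-\Delta_rf+\varepsilon^{-2}p_1f=0,\qquad-\Delta_rg+\varepsilon^{-2}p_2g=0. \tag{3}$$

Let $\alpha_j=a_j/\sqrt{U_{jj}}$ and $\alpha=\max(\alpha_1,\alpha_2,0)$. Up to an additive constant, $H(\Psi_S)/2\pi$ equals $E=\int(f'^2+g'^2+\varepsilon^{-2}W)\,r\,dr$, where

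$$\begin{aligned}W={}&\tfrac12\big(\sqrt{U_{11}}f^2+\sqrt{U_{22}}g^2-\alpha\big)^2+(\alpha-\alpha_1)\sqrt{U_{11}}f^2\\&+(\alpha-\alpha_2)\sqrt{U_{22}}g^2+\big(U_{12}-\sqrt{U_{11}U_{22}}\big)f^2g^2\ \ge0 .\end{aligned}$$

The zeros of $W$ are the bright phase $B=(0,\sqrt{a_2/U_{22}})$ in the core and the dark phase $D=(\sqrt{a_1^+/U_{11}},0)$ outside it. The cloud ends at the largest zero $r_e$ of $a_1$. As $\varepsilon S\to0$, $r_e\to1$ and the phases meet at $r_0$, with densities $\rho_1<\rho_2$:

$$r_0^2=\frac{\mu-\gamma}{1-\gamma},\qquad\rho_1=\frac{1-r_0^2}{U_{11}},\qquad\rho_2=\frac{\rho_1}{\gamma}.$$

Let $W_0$ be $W$ at $r=r_0$ with $\varepsilon S=0$. The surface tension $\sigma>0$ is the infimum of $\int_{\mathbb R}(F'^2+G'^2+W_0)\,dt$ over paths from $(0,\sqrt{\rho_2})$ to $(\sqrt{\rho_1},0)$. Define

$$\beta=r_0^2(\rho_2-\rho_1),\qquad\tau=\frac{\sigma}{2r_0},\qquad\Gamma=2\sqrt{\beta\tau},\qquad I(\nu)=r_0^2\big[\rho_1(r_0^{-2}-\nu)^2+\rho_2\nu^2\big].$$

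The function $I$ is minimal at $\nu_0=\rho_1/(r_0^2(\rho_1+\rho_2))$. Our thresholds $s_1\le s_2$ are

$$s_1^2=\frac{\Gamma}{I(1)}=\frac{\Gamma r_0^2}{\rho_1(1-r_0^2)^2+\rho_2r_0^4},\qquad s_2^2=\frac{\Gamma}{I(\nu_0)}=\Gamma r_0^2\Big(\frac1{\rho_1}+\frac1{\rho_2}\Big). \tag{4}$$

For real $\Omega$, the state $\Psi_S$ is a critical point of the conserved functional $H_\Omega=H-2\Omega(L-S\|\Psi_1\|^2)$. Write a perturbation as $(e^{iS\theta}(X_1+iY_1),\,X_2+iY_2)$. With $(f_1,f_2)=(f,g)$, set

$$L_-=-\Delta_r+\varepsilon^{-2}\mathrm{diag}(p_1,p_2),\qquad L_+=L_-+2\varepsilon^{-2}(U_{jk}f_jf_k),$$
$$P_m=L_++m^2/r^2,\qquad K_m=L_-+m^2/r^2,\qquad q=\mathrm{diag}(S/r^2,0).$$

Inner products are in $L^2(r\,dr)$, and $A(X)$ means $\langle AX,X\rangle$. The Hessian of $H_\Omega$ splits over azimuthal numbers $m\ge0$ into copies of

$$Q_{m,\Omega}(X,Y)=P_m(X)+K_m(Y)+4m\,\mathrm{Re}\langle(q-\Omega)X,Y\rangle. \tag{5}$$

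It suffices to estimate these forms on functions vanishing near $r=0$, which are dense in $\Sigma$.

For $m\ge1$, the eigenvalues of the linearized flow are $\lambda=-2im\omega$ and their conjugates, where

$$P_mX+2m(q-\omega)Y=0,\qquad K_mY+2m(q-\omega)X=0. \tag{6}$$

Pairing (6) with $(X,Y)$ gives

$$Q_{m,\Omega}(X,Y)=4m(\omega-\Omega)\,\mathrm{Re}\langle X,Y\rangle. \tag{7}$$

Thus, if $\omega$ is not real, $Q_{m,\Omega}$ vanishes on the eigenfunction for every real $\Omega$.

***Analytical Methods.*** Throughout, $\varepsilon\to0$ along a sequence, $S=S(\varepsilon)\ge1$, and $\varepsilon S\to0$. The sequence is arbitrary, so we may pass to subsequences. A diagonal argument makes the constants $c,C$ in the lemmas depend only on $U$ and $\mu$.

Fix $\eta>0$ with $r_0-4\eta>r_0/2$ and $r_c:=r_0+4\eta<1$, and let $J=(r_0-2\eta,r_0+2\eta)$. We often use the localization formula [16]

$$A(X)=\sum_iA(\chi_iX)-\int\sum_i\chi_i'^2\,|X|^2\,r\,dr\qquad\Big(\sum_i\chi_i^2=1\Big).$$

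We first describe the soliton itself.

**Lemma 1.** *There are radii $r_w\to r_0$ such that, with $t=(r-r_w)/\varepsilon$, the following hold.*

(i) *Along a subsequence, $(f,g)$ converges in $C^2_{\rm loc}(dt)$ to a positive path $(F,G)$ attaining $\sigma$, and $\int(F'^2+G'^2)\,dt=\sigma/2$.*

(ii) *For each $\delta>0$ there is $T$ such that, for small $\varepsilon$, $(f,g)$ is within $\delta$ of $B$ for $t\le-T$, and within $\delta$ of $D$ for $t\ge T$, $r\le2$.*

(iii) *For some $T_0$, we have $p_1-\varepsilon^2S^2/r^2\ge c$ for $t\le-T_0$, and $p_2\ge c(1+r^2)$ for $t\ge T_0$. For $|t|\ge T_0$ and $r\le r_c$, the potential matrix of $\varepsilon^2L_+$ is at least $c$, even without its centrifugal term.*

(iv) *With $d=|r-r_e|+\varepsilon^{2/3}$, we have $cd\le f^2\le Cd$ for $r_0+\eta\le r\le r_e+\varepsilon^{2/3}$.*

*Proof.* Truncation gives $U_{11}f^2\le1$ and $U_{22}g^2\le\mu$. Then (3) gives $|f'|+|g'|\le C/\varepsilon$ on compact subsets of $(0,\infty)$.

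As a competitor, join $B$ to $D$ by a nearly optimal rescaled path, and make $f$ linear over the last $\varepsilon^{2/3}$ before $r_e$. The part outside the wall costs $O(\log(1/\varepsilon))$. Hence

$$E\le(\sigma r_0+o(1))/\varepsilon. \tag{8}$$

In particular, $(f,g)$ is near $B$ at some radius $r_0-o(1)$ and near $D$ at some radius $r_0+o(1)$. Choose $r_w$ between them with $\sqrt{U_{11}}f^2=\sqrt{U_{22}}g^2$.

The rescaled profiles converge to a solution $(F,G)$ that minimizes the action under compactly supported variations and has action at most $\sigma$. It tends to a zero of $W_0$ at each end, and is not at a zero when $t=0$. The two limits differ, since otherwise replacing it by a constant would lower the action. Its action is therefore $\sigma$, and the first integral gives $F'^2+G'^2=W_0$. Both components are positive by the strong maximum principle.

This wall exhausts (8). The derivative bound then makes $W$ uniformly small for $|t|\ge T$ on any fixed interval $[\rho,2]$, $\rho>0$, when $T$ is large. By continuity $(f,g)$ stays near one phase on each side. Its values at $r_0\mp\eta$ identify these phases and the orientation of the wall.

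It remains to treat $(0,\rho)$. Write $x=f^2$, $y=g^2$, and let $V(x,y)$ be the bracket in (1). Take $\rho$ and $x_0$ small, and $y_0=(\mu-\rho^2-U_{12}x_0)/U_{22}$. For $r\le\rho$, the corner $(x_0,y_0)$ uniquely minimizes $V$ on $\{x\ge x_0,\ 0\le y\le y_0\}$. Indeed, any minimizer is close to the bright phase, where $\partial_xV>0$, and $V(x_0,\cdot)$ decreases up to $y_0$. Since $U_{12}>0$,

$$V(x\wedge x_0,y\vee y_0)+V(x\vee x_0,y\wedge y_0)\le V(x,y)+V(x_0,y_0).$$

Replace $(x,y)$ by $(x\wedge x_0,y\vee y_0)$ on $(0,\rho)$. For small $\varepsilon$ this preserves the values at $\rho$. It does not increase the gradient or centrifugal energy, and it lowers $V$ wherever it changes anything. Thus $x\le x_0$ and $y\ge y_0$ on $(0,\rho)$. This proves (i) and (ii).

Substituting $B$ and $D$ into the potentials and using (2) gives (iii). The maximum principle then gives $g=O(e^{-c/\varepsilon})$ for $r\ge r_0+\eta/2$.

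For (iv), let $\ell=\varepsilon/\sqrt d\le d$. Within distance $\ell$ of $r$ we have $|a_1|\le Cd$. The supersolution $C\sqrt d+C\varepsilon\ell/(\ell^2-\xi^2)$, with $\xi$ the distance from $r$, gives $f^2\le Cd$. Hence $|p_1|\le Cd$, and Harnack's inequality applies on intervals of length $T\ell$ for any fixed $T$.

If $r_e-r$ exceeds a large multiple of $\varepsilon^{2/3}$, then $a_1\ge cd$ on such an interval. The operator $L_-$ is nonnegative, because $f,g>0$ solve (3). Testing it with a bump gives $\max f^2\ge(c-C/T^2)d$ on that interval. Harnack's inequality gives the lower bound at $r$ and extends it to the remaining radii. ∎

Next we remove the singularity at the origin. Let $\hat r=\max(r,r_0/2)$. A hat means that $r$ is replaced by $\hat r$ in the terms $S^2/r^2$, $m^2/r^2$ and $q$ of the first component. Then

$$Q_{m,\Omega}-\hat Q_{m,\Omega}=\int(r^{-2}-\hat r^{-2})\big[(S^2+m^2)(|X_1|^2+|Y_1|^2)+4mS\,\mathrm{Re}\,X_1\bar Y_1\big]r\,dr\ge0. \tag{9}$$

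Define the weight

$$\Lambda=\varepsilon^{-2}\,\mathrm{diag}\big(|r^2-r_e^2|+\varepsilon^{2/3},\ 1+r^2\big).$$

The next lemma isolates the displacement of the wall. Buoyancy contributes $\beta$ to its stiffness, and surface tension contributes $\tau$.

**Lemma 2.** *There is a real $\phi=(\phi_1,\phi_2)$ supported in $J$, with $\varepsilon\phi\to(F',G')$ locally in $t$ and $|\phi|\le C\varepsilon^{-1}e^{-c|t|}$. Uniformly in $m\ge0$ and $Z\perp\phi$,*

$$P_m(\phi)=(1+o(1))\big(\beta\varepsilon^{-2}+\tau m^2\varepsilon^{-1}\big), \tag{10}$$

$$\hat P_m(Z)\ge c\langle\Lambda Z,Z\rangle+m^2\|Z/\hat r\|^2, \tag{11}$$

$$|\langle P_m\phi,Z\rangle|\le C\varepsilon\,P_m(\phi)^{1/2}\hat P_m(Z)^{1/2}. \tag{12}$$

*Proof.* In the variable $t$, $\varepsilon^2L_+$ converges locally to the Hessian $L_0$ of the wall. By minimality $L_0\ge0$. Its essential spectrum is bounded away from zero, and $(F',G')$ is in its kernel. Conjugation by $\mathrm{diag}(1,-1)$ makes its off-diagonal entry strictly negative, so the kernel is simple by the Perron–Frobenius theorem (compare [11]).

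Consider $\varepsilon^2L_+$ on $J$ with Dirichlet conditions. By Lemma 1(iii) and the maximum principle, eigenfunctions with small eigenvalue decay uniformly like $e^{-c|t|}$. They therefore converge in $L^2(dt)$ to eigenfunctions of $L_0$. Together with a cut-off of $(F',G')$ as trial function, this shows that exactly one eigenvalue $\varepsilon^2\lambda_1$ tends to zero, while the others exceed some $c>0$.

Let $\phi_D$ be its eigenfunction, normalized so that $\varepsilon\phi_D\to(F',G')$. Take a smooth partition $\chi_-^2+\chi^2+\chi_+^2=1$, with $\chi$ supported in $J$ and equal to one on $[r_0-\eta,r_0+\eta]$, and with $\chi_\mp$ supported to the left and right of that interval. Put $\phi=\chi\phi_D$. Then

$$L_+\phi=\lambda_1\phi+O(e^{-c/\varepsilon}),\qquad\|\phi\|^2\sim\frac{r_0\sigma}{2\varepsilon}.$$

Differentiating (3) gives

$$L_+(f',g')=\varepsilon^{-2}(a_1'f,a_2'g)-r^{-2}(f',g').$$

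Pair this with $\phi$. Since $a_j'(r_w)\to-2r_0$, dominated convergence yields

$$\lambda_1\frac{r_0\sigma}{2\varepsilon}\sim-\frac{2r_0^2}{\varepsilon^2}\int(FF'+GG')\,dt=\frac{\beta}{\varepsilon^2}.$$

This proves (10).

For (11), apply the localization formula to $\hat L_+$. Its error is $O(1)\int_J|Z|^2$, which is negligible against $\Lambda$. The piece $\chi_-Z$ is controlled by Lemma 1(iii). The piece $\chi Z$ is orthogonal to $\phi_D$, so it is controlled by the spectral gap.

On the support of $\chi_+$, the off-diagonal terms are exponentially small and $p_2\ge c(1+r^2)$. For a small fixed $\kappa>0$, the first diagonal entry satisfies

$$(L_+)_{11}\ge\kappa(L_-)_{11}+2\varepsilon^{-2}U_{11}f^2\ge\varepsilon^{-2}(2U_{11}f^2-\kappa a_1)\ge c\Lambda_1,$$

by Lemma 1(iv). This proves (11).

Finally, $Z\perp\phi$ gives $\langle r^{-2}\phi,Z\rangle=\langle(r^{-2}-r_w^{-2})\phi,Z\rangle$, and $\|(r^{-2}-r_w^{-2})\phi\|\le C\varepsilon\|\phi\|$. With the equation for $\phi$, this gives (12). ∎

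We now compute the inertia of the flow that accompanies this displacement. Let $K_{m,j}$ be the diagonal entries of $K_m$, and put $k_j=\langle K_{m,j}^{-1}\phi_j,\phi_j\rangle$.

**Lemma 3.** *For all $m\ge1$, $mk_j\le C$. If $m\to\infty$ and $\varepsilon m\to0$, then $mk_j\to r_0^2\rho_j/4$. Moreover,*

$$\hat K_m(Y)\ge(1-C\varepsilon)\,m^2\|Y/\hat r\|^2,\qquad|\langle\phi_j,Y_j\rangle|^2\le(1+C\varepsilon)\,k_j\hat K_{m,j}(Y_j). \tag{13}$$

*Proof.* For $m\ge1/\varepsilon$, use $k_j\le C\|\phi\|^2/m^2$. Now let $m\le1/\varepsilon$ and $j=1$. We have $k_1=\sup_Y\langle\phi_1,Y\rangle^2/K_{m,1}(Y)$. Write $Y=fb$ and normalize so that

$$K_{m,1}(Y)=\int f^2(b'^2+m^2b^2/r^2)\,r\,dr=m.$$

We bound $Y$ in three regions.

- On $[r_w+T_0\varepsilon,r_c]$ we have $f\ge c$, so Sobolev's inequality gives $|b|\le C$.
- On $|t|\le T$ we have $f\ge c_T$, so $b$ oscillates by at most $C_T\sqrt{\varepsilon m}$.
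- For the left tail, let $\chi_0$ pass from $1$ to $0$ on $-T_0-1\le t\le-T_0$. By Lemma 1(iii),
$$c\varepsilon^{-2}\|\chi_0Y\|^2\le\int f^2\big((\chi_0b)'\big)^2r\,dr\le2m+C/\varepsilon,$$
so $\|\chi_0Y\|^2\le C\varepsilon$.

These bounds and the decay of $\phi$ give $|\langle\phi_1,Y\rangle|\le C$. They also show that the region $|t|>T$ contributes $O(e^{-cT})$. When $\varepsilon m\to0$, it follows that

$$\langle\phi_1,Y\rangle=r_0\,b(r_w)\int FF'\,dt+o(1)=\tfrac12r_0\rho_1\,b(r_w)+o(1).$$

Suppose also that $m\to\infty$. On $[r_w+T\varepsilon,\,r_w+m^{-1/2}]$ we have $f^2\ge\rho_1-\delta$ for large $T$, and $\min b^2\le Cm^{-1/2}$. Since $(b'^2+m^2b^2/r^2)r\ge m|(b^2)'|$, we obtain $\rho_1b(r_w)^2\le1+o(1)$. This is the upper bound on $mk_1$.

The matching lower bound comes from

$$Y_*=f\min(r/r_w,r_w/r)^m,\qquad K_{m,1}(Y_*)\sim m\rho_1,\qquad\langle\phi_1,Y_*\rangle\to r_0\rho_1/2. \tag{14}$$

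For $j=2$, write $Y=gb$ and exchange the two sides of the wall.

In (13), only the first component needs proof. Choose a smooth $\vartheta\in[0,\pi/2]$, equal to $\pi/2$ for $r\le r_0/2$ and to zero for $r\ge r_0-2\eta$. Since $\vartheta$ is smooth and nonnegative,

$$\vartheta'^2\le C\sin\vartheta\le\varepsilon^{-1}\sin^2\vartheta+C\varepsilon.$$

Localize with $(\sin\vartheta,\cos\vartheta)$. The first error term is absorbed by Lemma 1(iii), and the second by the $m^2$ terms. Therefore

$$\hat K_{m,1}(Y_1)\ge(1-C\varepsilon)\big[K_{m,1}(Y_1\cos\vartheta)+m^2\|Y_1\sin\vartheta/\hat r\|^2\big].$$

Both inequalities follow, since $L_-\ge0$ and $\cos\vartheta=1$ on $J$. ∎

Let $\Omega_e=S/r_e^2$, which corresponds to the frame moving with the edge of the cloud. Define

$$\Theta=\varepsilon^2(S^2+\Omega^2)+\varepsilon^{4/3}(\Omega-\Omega_e)^2,\qquad\varrho_m(\Omega)=\frac{4m^2\sum_j(q_j(r_w)-\Omega)^2k_j}{P_m(\phi)}.$$

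**Lemma 4.** *Write $X=h\phi+Z$ with $Z\perp\phi$. Put $x=|h|P_m(\phi)^{1/2}$, $z=\hat P_m(Z)^{1/2}$ and $y=\hat K_m(Y)^{1/2}$. Uniformly in $m\ge1$,*

$$Q_{m,\Omega}\ge(1-o(1))(x^2+z^2+y^2)-2y\Big[(1+o(1))\sqrt{\varrho_m}\,x+C\sqrt\Theta\,(x+z)\Big]. \tag{15}$$

*If $X$ vanishes for $r\ge r_c$, the last term of $\Theta$ may be omitted. If $m/S\to0$, then*

$$2m|\langle(q-\Omega)Z,Y\rangle|\le C(\sqrt\Theta+m/S)\,P_m(Z)^{1/2}K_m(Y)^{1/2}, \tag{16}$$

*and (15) also holds without hats, with $\sqrt\Theta+m/S$ in place of $\sqrt\Theta$.*

*Proof.* By (9) it suffices to bound $\hat Q_{m,\Omega}$. Estimate (12) gives the diagonal terms.

For $r\ge r_c$,

$$r^2(S/r^2-\Omega_e)^2\le CS^2|r^2-r_e^2|.$$

Consequently $\hat r^2(\hat q_j-\Omega)^2\le C\Theta\Lambda_j$ everywhere, and the last term of $\Theta$ is needed only for $r\ge r_c$. By (11) and (13), the coupling of $Z$ to $Y$ is at most $C\sqrt\Theta\,zy$.

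In the coupling of $h\phi$ to $Y$, replace $q$ by $q(r_w)$. The error is at most $C\sqrt\Theta\,xy$, because $\|(q-q(r_w))\phi\|\le CS\sqrt\varepsilon$. The main term is bounded by (13) and Cauchy–Schwarz. This proves (15).

Finally,

$$2m|\langle(q-\hat q)Z,Y\rangle|\le\frac{2m}{S}\,(P_m-\hat P_m)(Z)^{1/2}\,(K_m-\hat K_m)(Y)^{1/2},$$

which gives (16) and the last assertion. ∎

Put $k=m\sqrt\varepsilon$ and $\Omega=\nu S$, with $\nu$ bounded. Lemmas 2 and 3 give

$$\varrho_m\le C\varepsilon^{3/2}S^2\frac{k}{1+k^2},\qquad\varrho_m=(1+o(1))\,\varepsilon^{3/2}S^2\,\frac{k\,I(\nu)}{\beta+\tau k^2}. \tag{17}$$

The first estimate holds for all $m\ge1$, and the second for $k$ in compact subsets of $(0,\infty)$. The maximum of $k/(\beta+\tau k^2)$ is $1/\Gamma$, attained at $k_*=\sqrt{\beta/\tau}$.

***Results.*** We call $\Psi_S$ a *nondegenerate minimizer* of $H_\Omega$ if the Hessian is coercive in $\Sigma$ on the orthogonal complement of the two phase modes. It is then a strict local minimizer modulo phases. For $\Omega=0$ this implies energetic stability in the sense of [3].

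**Theorem.** *Assume (2). There are constants $0<c_1<c_2$, depending only on $U$ and $\mu$, with the following property. Let $\varepsilon\to0$ and $S=S(\varepsilon)\ge1$, with $\varepsilon S\to0$ and $\varepsilon^{3/4}S\to s\in[0,\infty]$. For small $\varepsilon$, every vortex-bright soliton $\Psi_S$ satisfies:*

(a) *If $S\le c_1\varepsilon^{-2/3}$, it is a nondegenerate minimizer of $H$. If $S\ge c_2\varepsilon^{-2/3}$, the Hessian of $H$ has a negative direction.*

(b) *If $s<s_1$, it is a nondegenerate minimizer of $H_{\Omega_e}$. Hence it is spectrally stable, and orbitally stable in $\Sigma$ for all time, modulo the two phases. If $s>s_1$, the Hessian of $H_\Omega$ has a negative direction for every real $\Omega$.*

(c) *If $s<s_2$, every eigenvalue satisfies $\mathrm{Re}\,\lambda\le\exp(-c\,\varepsilon^{-1/2})$, with $c>0$ independent of $\varepsilon$.*

(d) *If $s>s_2$, it is linearly unstable. The sector $m=\lfloor k_*\varepsilon^{-1/2}\rfloor$ contains an eigenvalue with*

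$$\mathrm{Re}\,\lambda=(1+o(1))\,\frac{2mS}{r_0^2}\,\frac{\sqrt{\rho_1\rho_2}}{\rho_1+\rho_2}\,\sqrt{1-\frac{s_2^2}{s^2}}. \tag{18}$$

In particular, every fixed charge is energetically stable for small $\varepsilon$.

By Lemma 1 and the decay beyond $r_e$, the atom numbers in the units of [3] are

$$N_1\sim\frac{\pi(1-r_0^2)^2}{2U_{11}\varepsilon^2},\qquad N_2\sim\frac{\pi r_0^2(\mu-r_0^2/2)}{U_{22}\varepsilon^2}.$$

Thus $\varepsilon^{-2/3}\asymp N^{1/3}$ and $\varepsilon^{-3/4}\asymp N^{3/8}$, where $N=N_1+N_2$. The limiting ratio $R=N_1/N$ takes every value in $(0,1)$ as $\mu$ varies.

The equality $s_1=s_2$ holds exactly when $\nu_0=1$, that is, when $\mu=2\gamma/(1+\gamma)$. This gives $R=1/4$ for every admissible $U$. At that ratio a single sharp threshold separates nonlinear stability from linear instability.

*Proof of stability in (a) and (b).* In (a), take $\Omega=0$. Then $\sup_m\varrho_m\to0$ and $\Theta\le Cc_1^2+o(1)$. In (b), take $\Omega=\Omega_e$, so that $\nu\to1$ and $\Theta\to0$. By (4) and (17),

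$$\sup_m\varrho_m\le s^2/s_1^2+o(1)<1.$$

In both cases, provided $c_1$ is small, (15) gives

$$Q_{m,\Omega}\ge c(x^2+z^2+y^2)\ge c'\big(\|X/\hat r\|^2+\|Y/\hat r\|^2\big)\qquad(m\ge1).$$

For $m=0$, Lemma 2 gives $L_+>0$. The operator $L_-$ is nonnegative, has discrete spectrum, and has only the phase modes $(f,0)$ and $(0,g)$ in its kernel. In particular, this sector never has a growing mode.

Since $\varepsilon|\Omega|\to0$, the trap dominates the rotation term at infinity. The Hessian is therefore at least $c_\varepsilon\|\psi\|_\Sigma^2$ minus a constant times the squared $L^2$ norm on a ball. Combining these bounds proves coercivity.

Spectral stability follows from (7). Near the phase orbit of $\Psi_S$, Taylor's formula gives

$$H_\Omega(\Psi)-H_\Omega(\Psi_S)\ge c_\varepsilon\,\mathrm{dist}_\Sigma(\Psi,\text{orbit})^2.$$

Conservation of $H_\Omega$ now gives orbital stability, by the usual Lyapunov argument [17].

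*Proof of the negative directions.* Let $\chi$ be a bump of width $\varepsilon^{2/3}$ at $r_e$. Take $m=\lceil\varepsilon^{-2/3}\rceil$, $X=(\chi,0)$ and $Y=\pm X$. By Lemma 1(iv),

$$P_m(X)+K_m(Y)\le C\varepsilon^{-4/3}\|\chi\|^2.$$

On the support of $\chi$, $S/r^2=\Omega_e+o(\varepsilon^{-1/3})$. One choice of sign therefore makes (5) negative, unless

$$|\Omega-\Omega_e|\le C\varepsilon^{-2/3}. \tag{19}$$

Taking $\Omega=0$ completes (a).

If $s>s_1$ and (19) holds, then $\Omega/S\to1$. Take $m=\lfloor k_*\varepsilon^{-1/2}\rfloor$, $X=\phi$ and $Y=-2mK_m^{-1}(q-\Omega)\phi$. Then

$$Q_{m,\Omega}=P_m(\phi)\big(1-(1+o(1))\varrho_m\big)<0$$

by (17). This completes (b).

For the remaining parts, fix a smooth cutoff $\zeta$ that is $0$ for $r\le r_0+5\eta/2$ and $1$ for $r\ge r_0+7\eta/2$.

*Proof of (c).* By (b) we may assume $s_1\le s<s_2$, so $S\asymp\varepsilon^{-3/4}$. Let $(X,Y)$ solve (6) with non-real $\omega$. Then $Q_{m,\Omega_e}(X,Y)=0$, and (15) forces $\varrho_m(\Omega_e)\ge1/2$. By (17), $m\asymp\varepsilon^{-1/2}$, so $m/S\to0$.

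The version of (15) without hats shows that $h\ne0$. Normalizing $h=1$, it also gives

$$P_m(Z)+K_m(Y)\le C\varepsilon^{-2}.$$

We first bound $\omega$. Pair the first component of the second equation in (6) with $Y_*$ from (14):

$$2m\omega\langle X_1,Y_*\rangle=\langle K_{m,1}Y_1,Y_*\rangle+2m\langle q_1X_1,Y_*\rangle.$$

Both $\|\Lambda_1^{-1/2}Y_*\|$ and $\|\Lambda_1^{-1/2}r^{-2}Y_*\|$ are $O(\varepsilon m^{-1/2})$. By (11), $\langle X_1,Y_*\rangle\to r_0\rho_1/2$ and $\langle q_1X_1,Y_*\rangle=O(S)$. Hence

$$|\omega|\le C(\varepsilon^{-1}m^{-1/2}+S)\le CS.$$

On the annulus $r_0+2\eta<r<r_c$ we have $L_+\ge c\varepsilon^{-2}$, $L_-\ge0$ and $|q-\omega|=o(1/\varepsilon)$. For functions supported there, $Q_{m,\mathrm{Re}\,\omega}$ is thus at least $cm^2$ times the squared $L^2$ norm. Agmon's weighted estimate [18], with weight $e^{c'm\,\mathrm{dist}}$ measured from the boundary of the annulus, shows that $(X,Y)=O(e^{-cm})$ in $H^1$ on the support of $\zeta'$.

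The inner part $(X^-,Y^-)=(1-\zeta)(X,Y)$ therefore solves (6) up to an error $O(e^{-cm})$ supported there. Identity (7) with $\Omega=\nu_0S$ becomes

$$Q_{m,\nu_0S}(X^-,Y^-)=4m(\omega-\nu_0S)\,\mathrm{Re}\langle X^-,Y^-\rangle+O(e^{-cm}).$$

Its imaginary part bounds $\mathrm{Re}\langle X^-,Y^-\rangle$, and so

$$Q_{m,\nu_0S}(X^-,Y^-)\le Ce^{-cm}\big(1+S/|\mathrm{Im}\,\omega|\big).$$

The inner part still has $h=1$ and vanishes beyond $r_c$. Also $\varrho_m(\nu_0S)\le s^2/s_2^2+o(1)<1$. By Lemma 4, the left side is at least $c\varepsilon^{-2}$. Hence $|\mathrm{Im}\,\omega|\le C\varepsilon^2Se^{-cm}$, which proves (c).

*Proof of (d).* Take $m=\lfloor k_*\varepsilon^{-1/2}\rfloor$, so that $m/S\to0$. Since

$$I(\nu)=\Gamma/s_2^2+r_0^2(\rho_1+\rho_2)(\nu-\nu_0)^2,$$

the equation $I(\nu)=\Gamma/s^2$ has a simple root $\nu_*$ with $\mathrm{Im}\,\nu_*>0$. Let $\omega=\nu S$, with $\nu$ in a small closed disc about $\nu_*$ in the upper half-plane. Put $\omega'=\omega-\Omega_e$.

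Eliminating $Y$ from (6) gives $\mathcal DX=0$, where

$$\mathcal D=P_m-4m^2(q-\omega)K_m^{-1}(q-\omega).$$

We reduce this to a scalar equation. On $\phi^\perp$, use the norm

$$\|Z\|_*^2=P_m(Z)+4m^2|\omega'|^2\langle K_m^{-1}Z,Z\rangle.$$

Estimate (16) with $\Omega=\Omega_e$ says that $\|2mK_m^{-1/2}(q-\Omega_e)Z\|=o(1)P_m(Z)^{1/2}$. Hence $\mathcal D$ is uniformly bounded as a form in this norm, and

$$\langle\mathcal DZ,Z\rangle=P_m(Z)-4m^2\omega'^2\langle K_m^{-1}Z,Z\rangle+o(\|Z\|_*^2).$$

Multiplying by $\overline{\omega'}$ gives

$$\mathrm{Im}\big(\overline{\omega'}\langle\mathcal DZ,Z\rangle\big)=-(\mathrm{Im}\,\omega+o(S))\,\|Z\|_*^2.$$

Since $\mathrm{Im}\,\omega\asymp|\omega'|\asymp S$, the Lax–Milgram lemma shows that the restriction of $\mathcal D$ to $\phi^\perp$ is uniformly invertible. Its inverse is holomorphic in $\nu$.

Next we show that

$$|\langle\mathcal D\phi,Z\rangle|=o(\sqrt m\,S)\,\|Z\|_*. \tag{20}$$

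Put $Y_\phi=2mK_m^{-1}(q-\omega)\phi$. Lemmas 2 and 3 give $P_m(\phi)+K_m(Y_\phi)\le CmS^2$. We have

$$\langle\mathcal D\phi,Z\rangle=\langle P_m\phi,Z\rangle-2m\langle(q-\Omega_e)Y_\phi,Z\rangle+2m\omega'\langle Y_\phi,Z\rangle.$$

The first two terms obey (20) by (12) and (16). In the third, split $Y_\phi=(1-\zeta)Y_\phi+\zeta Y_\phi$.

By (11), the first piece contributes at most $C\varepsilon S\,K_m(Y_\phi)^{1/2}P_m(Z)^{1/2}$. The second contributes at most $K_m(\zeta Y_\phi)^{1/2}\|Z\|_*$. Since $K_mY_\phi=0$ on the support of $\zeta$,

$$K_m(\zeta Y_\phi)=\|\zeta'Y_\phi\|^2\le Cm^{-2}K_m(Y_\phi).$$

This proves (20). The same bound holds with $\phi$ and $Z$ interchanged, because $\mathcal D$ is complex symmetric.

Solve the projected equation for $Z(\nu)$, with $X=\phi+Z(\nu)$. The remaining condition is the vanishing of the holomorphic function

$$\frac{\langle\mathcal DX,\phi\rangle}{mS^2}=\frac{\langle\mathcal D\phi,\phi\rangle}{mS^2}+o(1)\ \longrightarrow\ \frac{\Gamma}{s^2}-I(\nu).$$

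The convergence follows from Lemmas 2 and 3 and is uniform on the disc. By Hurwitz's theorem there is a zero tending to $\nu_*$. It yields a nonzero solution of (6) with $Y=-2mK_m^{-1}(q-\omega)X$. Its growth rate is $2mS\,\mathrm{Im}\,\nu$, which is (18). ∎

***Discussion.*** A macroscopic bright core removes the negative-energy modes of a trapped vortex of any fixed charge. The core is denser than its surroundings, so buoyancy holds it at the center, while surface tension holds it round.

Two mechanisms limit the charge. The scale $N^{1/3}$ comes from the edge of the cloud and agrees with Anglin's Landau velocity for surface modes [19]. That obstruction can be removed by rotating the frame, so nonlinear stability persists to the larger scale $N^{3/8}$ set by the wall. The value $s_2$ is the hydrodynamic criterion of [8–10], now proved for the full equations. For $s_1<s<s_2$, no single frame makes both the edge and the wall energetically stable. We have not excluded instability windows in this range, but (c) shows that any growth in them is exponentially slow.

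Two extensions are immediate. In a 3d waveguide with $\omega_z=0$ and periodic $z$, the Hessian gains only the nonnegative term $\int|\partial_z\psi|^2$, as noted in [3]. The positivity in (a) and (b) therefore holds for every period. Also, by the implicit function theorem modulo phases, each nondegenerate minimizer in (a) persists under a sufficiently shallow optical lattice.

The theorem is asymptotic and gives no explicit atom number at which it begins to apply. For $^{87}$Rb that number may be very large, since $U_{12}-\sqrt{U_{11}U_{22}}\approx4.5\times10^{-4}$ makes the wall broad. There is thus no conflict with the windows computed in [3] at finite $N$ and $R$ near one. Explicit bounds on $N$, miscible mixtures and deep lattices are left for future work.
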